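\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\len}{\ell}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\distto}{\mathbf{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\why}[1]{&&\left[\text{\small #1}\right]}

\title{Exact computation of higher-power nearest neighbor metrics,
via Semiconcavity and Shortest Paths on a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-nearest neighbor metric charges a path, per unit length, in proportion
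to the $(q-1)$st power of its distance from a data set. Chu, Miller, and Sheehy
proved that for $q=2$ this metric agrees on the data with a shortest path metric
on a graph, and they asked about other powers. We prove that for every $q\ge2$,
in every dimension, it equals the graph metric whose edge weights are $q$th
powers of distances. For $q>2$ more is true: every shortest path between data
points is polygonal, with its vertices in the data.

The equality extends to a class of cost functions defined by one differential
inequality, and to arbitrary subsets of nonnegatively curved spaces. The
restrictions on the exponent and on the curvature are both needed. For $1<q<2$,
where equality fails, we show that the graph metric is a $3/2$-approximation.

The main tool is a linear differential equation that carries a perturbation
along a path. It gives an upper bound on the second derivative of the metric
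that is unaffected by the way the path crosses the Voronoi diagram.
\end{abstract}

\section{Introduction}

There are two common ways to make distances shrink where data is plentiful. One
is continuous: let a path go anywhere, and charge it more when it strays from
the data. The other is discrete: let a path hop between data points, and charge
it disproportionately for long hops. Each construction has an exponent that
controls how strongly the data matters. The first is a geodesic distance on the
whole space, while the second can be computed by Dijkstra's algorithm. In this
paper we determine the exponents for which they are the same.

For a data set $P\subset\R^d$, let $\distto_P(x)=\inf_{p\in P}\|x-p\|$. A
\emph{path} is a Lipschitz map defined on a compact interval.

\begin{definition}
For $q>1$, the \textbf{$q$-nearest neighbor metric} is
\[
\dist_{N,q}(a,b)=\inf_\gamma\int
q\,\bigl(2\distto_P(\gamma(s))\bigr)^{q-1}\|\gamma'(s)\|\,ds,
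\]
where $\gamma$ ranges over paths from $a$ to $b$.
\end{definition}

\begin{definition}
The \textbf{$q$-edge power metric} between $a,b\in P$ is
\[
\dist_{E,q}(a,b)=\inf\sum_{i=1}^k\|p_i-p_{i-1}\|^q,
\]
taken over all finite chains $a=p_0,p_1,\dots,p_k=b$ in $P$.
\end{definition}

The constants make the two metrics agree when $P$ has two points. Chu, Miller,
and Sheehy~\cite{CMS} proved that $\dist_{N,2}=\dist_{E,2}$ on every finite set.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be finite and let $q\ge2$. Then
$\dist_{N,q}(a,b)=\dist_{E,q}(a,b)$ for all $a,b\in P$. If $q>2$, every shortest
path between two points of $P$ is polygonal with all its vertices in $P$.
\end{theorem}

Thus the $q$-nearest neighbor distances from one of $n$ data points to all the
others can be computed exactly with $O(dn^2)$ arithmetic operations and
evaluations of powers. Three features of the theorem are worth pointing out.
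\begin{enumerate}
\item The proof in~\cite{CMS} moves the data to the corners of a box, where the
cost of a path can be bounded one coordinate at a time. The box comes from the
Pythagorean theorem, and so it is tied to the exponent $2$.
\item The statement about shortest paths is false at $q=2$. The vertices of a
right triangle already have a continuum of curved shortest paths~\cite{CMS}.
\item The equality is false for every $q\in(1,2)$, so the range of exponents
cannot be enlarged.
\end{enumerate}

\subsection{Contributions and Past Work}

Our proof uses only one property of power functions, which we now isolate.

\begin{definition}\label{def:profile}
A \textbf{profile} is a continuous function $c:[0,\infty)\to[0,\infty)$ with
$c(0)=0$ that is $C^2$ with $c'>0$ on $(0,\infty)$. It is \textbf{admissible} if
\begin{equation}\label{eq:adm}
|c''(r)|\le\frac{c'(r)^2}{c(r)}-\frac{c'(r)}{r}\qquad\text{for all }r>0.
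\end{equation}
This forces $c'(r)\ge c(r)/r$. An admissible profile is \textbf{strict} if
$c'(r)>c(r)/r$ for all $r>0$. Given a profile, put
\[
\len(\gamma)=\int c(\distto_P(\gamma(s)))\,\|\gamma'(s)\|\,ds,\qquad
W(r)=\int_0^r c,\qquad w(x)=2W(x/2).
\]
Let $\dist_N(a,b)$ be the infimum of the \textbf{cost} $\len(\gamma)$ over paths
from $a$ to $b$. For $a,b\in P$, let $\dist_E(a,b)$ be the infimum of
$\sum_i w(\|p_i-p_{i-1}\|)$ over finite chains in $P$ from $a$ to $b$.
\end{definition}

The profile $c(r)=q(2r)^{q-1}$ has $w(x)=x^q$, so it gives back $\dist_{N,q}$
and $\dist_{E,q}$. The definitions make sense in any geodesic metric space, with
$\|\gamma'\|$ read as the metric speed. Such a space is \emph{nonnegatively
curved} if its geodesic triangles are at least as thick as their Euclidean
comparison triangles. Hilbert spaces and complete connected Riemannian manifolds
of nonnegative sectional curvature are examples.

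\begin{theorem}\label{thm:general}
Let $c$ be an admissible profile and let $P$ be any nonempty subset of a
nonnegatively curved geodesic space. Then $\dist_N=\dist_E$ on $P$.
\end{theorem}

The next two theorems describe what happens outside these hypotheses.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For each $q\in(1,2)$ there is a three-point set in $\R^2$ on which
$\dist_{N,q}\ne\dist_{E,q}$.
\item[(ii)] A complete connected Riemannian manifold has
$\dist_{N,2}=\dist_{E,2}$ on all finite subsets if and only if its sectional
curvature is nonnegative.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:approx}
Let $P\subset\R^d$ be finite and let $1<q<2$. Then on $P$,
\[
\kappa_q\,\dist_{E,q}\le\dist_{N,q}\le\dist_{E,q},\qquad\text{where}\quad
\kappa_q=\bigl((q-1)2^{q-2}\bigr)^{(q-1)/q}>\tfrac23 .
\]
\end{theorem}

The constant $\kappa_q$ tends to $1$ at both ends of the interval. We do not
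claim that it is optimal.

For $q=2$, Cohen et al.~\cite{CFMNSV} showed that the two metrics are within a
factor of $3$. The equality at $q=2$ in~\cite{CMS}, stated there for finite
unions of compact path-connected sets in $\R^d$, is the closest earlier result.
That paper notes that for other powers a graph formula was known only for two
points, and it lists powers among its open questions. Comments in its arXiv
source file conjecture the equality for all $q>2$. They also announce, without
proof, the case of at most four components and the failure for $1<q<2$. The
conjecture that we prove, and the observation that the threshold should be $2$,
are therefore due to those authors. We know of no later progress on the
conjecture.

The metric $\dist_{E,q}$ is widely used under the names \emph{power-weighted
shortest path distance} and \emph{sample Fermat distance}~\cite{BRS,GJS,LMM}.
For random samples it converges, after rescaling, to a geodesic distance
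determined by the sampling density~\cite{HDH,GJS}. Theorem~\ref{thm:main} is
instead an identity for each fixed data set. It transfers these limit theorems,
and the spanners of~\cite{CMS,LMM}, from $\dist_{E,q}$ to $\dist_{N,q}$ for all
$q\ge2$. Taupin and Chazal~\cite{TC} integrate powers of the
distance-to-measure, of which $\distto_P$ is a special case. They obtain a
computable estimator by requiring paths to be polygonal through the sample. In
that special case, with power at least one, our theorem shows that the
requirement does not change distances between sample points.

Two of our methods have earlier sources. Bounding the second derivative of a
value function by perturbing an optimal path is the standard route to
semiconcavity in optimal control~\cite{CS}. Our contribution is the particular
perturbation in Lemma~\ref{lem:transport}, which gives exactly the constant
needed in Lemma~\ref{lem:exit}. The passage to curved spaces adapts the lifting
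and Lipschitz extension argument of~\cite{CMS}.

\subsection{Definitions and Preliminaries}

\noindent\textbf{Paths and Voronoi cells:} Cost is unchanged when a path is
reparameterized by Euclidean arc length. A \emph{shortest path} is one whose
cost equals the $\dist_N$ distance between its ends. Its subpaths are also
shortest paths. For $p\in P$, the Voronoi cell
$V_p=\{x:\|x-p\|=\distto_P(x)\}$ is closed and convex.

\medskip\noindent\textbf{Admissible profiles:} Let $\lambda(r)=rc'(r)/c(r)>0$.
Then $r^2c''/c=r\lambda'+\lambda(\lambda-1)$, so \eqref{eq:adm} is equivalent to
\begin{equation}\label{eq:lambda}
\lambda\ge1\qquad\text{and}\qquad -2\lambda(\lambda-1)\le r\lambda'\le0 .
\end{equation}
Strictness means $\lambda>1$. For $c(r)=q(2r)^{q-1}$ we have $\lambda=q-1$, so
this profile is admissible for $q\ge2$ and strict for $q>2$. More generally, a
convex profile with $\lambda$ nonincreasing is admissible, because then
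$0\le r^2c''/c\le\lambda(\lambda-1)$. Examples are $r^2/(1+r)$ and
$\sqrt{1+r^2}-1$.

\medskip\noindent\textbf{Radial functions:} If $f$ is $C^2$ on $(0,\infty)$,
$r>0$, and $\nu$ is a unit vector, then
\begin{equation}\label{eq:taylor}
f(\|r\nu+\eps\xi\|)=f(r)+\eps f'(r)\ip\xi\nu+\frac{\eps^2}2
\Bigl(f''(r)\ip\xi\nu^2+\frac{f'(r)}r\bigl(\|\xi\|^2-\ip\xi\nu^2\bigr)\Bigr)
+o(\eps^2).
\end{equation}
The error is uniform in $\nu$, in bounded $\xi$, and in $r$ ranging over a
compact subset of $(0,\infty)$.

\section{Outline}

Section~\ref{sec:exact} proves Theorem~\ref{thm:main}, working throughout with a
general admissible profile, and then deduces Theorem~\ref{thm:general}.
Section~\ref{sec:fail} gives the examples behind Theorem~\ref{thm:sharp}, and
shows that convexity of the profile would not be enough.
Section~\ref{sec:approx} proves Theorem~\ref{thm:approx} by a separate averaging
argument. Section~\ref{sec:conclusions} lists open questions. The routine proof
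that shortest paths exist is in Appendix~\ref{ap:exist}.

\section{Exactly Computing the $q$-nearest neighbor metric}\label{sec:exact}

Until Section~\ref{sec:curved}, $P\subset\R^d$ is finite. We begin with straight
segments, which give the easy inequality for any profile.

\begin{lemma}\label{lem:segment}
Let $p\in P$ and $x\in\R^d$.
\begin{enumerate}
\item[(i)] The segment from $p$ to $x$ costs at most $W(\|x-p\|)$. Consequently
$\dist_N\le\dist_E$ on $P$.
\item[(ii)] If $x\in V_p$, then $\dist_N(p,x)=W(\|x-p\|)$, and the segment is
the only unit-speed shortest path from $p$ to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (i).} At distance $s$ from $p$ we have $\distto_P\le s$, and $c$
is increasing. Applying this to both halves of a segment between $p,p'\in P$
bounds its cost by $w(\|p-p'\|)$. Now concatenate along a chain.

\emph{Proof of (ii).} Let $\gamma:[0,L]\to\R^d$ be a unit-speed path from $p$ to
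$x$. The function $r=\distto_P\circ\gamma$ is $1$-Lipschitz, with $r(0)=0$ and
$r(L)=\|x-p\|$. Hence
\[
\len(\gamma)-W(\|x-p\|)=\int_0^L c(r)(1-r')\,ds\ge0 .
\]
A Lipschitz map has zero derivative almost everywhere on the preimage of a
point, so $c(r)>0$ almost everywhere. Equality therefore forces $r'=1$ almost
everywhere, that is, $L=\|x-p\|$.
\end{proof}

For the reverse inequality we show that, when $c$ is strict, a shortest path
from $a$ to $b$ that meets no other data point is a segment. The argument has
three steps.
\begin{enumerate}
\item We show that along the path, the second derivative of $\dist_N(b,\cdot)$
is at most $c'(\distto_P)$ in every direction.
\item We examine the point where the path leaves $V_a$. Unless the path is aimed
directly at its new nearest neighbor, the first step lets us shorten it by
pushing it toward that neighbor.
\item We show that a shortest path aimed at its nearest neighbor goes all the
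way to it.
\end{enumerate}

\subsection{Carrying a Perturbation Along a Path}\label{sec:transport}

Let $\sigma:[0,L]\to\R^d\setminus P$ be a unit-speed path. Number the points of
$P$, and let $p(s)$ be the nearest neighbor of $\sigma(s)$ with the least index.
This function is measurable, and we need no other regularity from it. Put
\[
r=\distto_P\circ\sigma,\qquad T=\sigma',\qquad \nu=\frac{\sigma-p}{r},\qquad
k=\ip\nu T .
\]
Below, $c,c',c''$ are evaluated at $r(s)$. For fixed $s$, the function
$\tau\mapsto\|\sigma(\tau)-p(s)\|-r(\tau)$ is nonnegative and vanishes at
$\tau=s$. Differentiating it there gives
\begin{equation}\label{eq:rprime}
r'=k\qquad\text{almost everywhere.}
\end{equation}

For a Lipschitz vector field $J:[0,L]\to\R^d$, write
\[
j=\|J\|^2,\qquad t=\ip J\nu,\qquad u=\ip JT,\qquad \mu=\ip{J'}T .
\]
We can only overestimate the cost of $\sigma+\eps J$ if we measure distances to
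the old nearest neighbors. Thus, as $\eps\to0$ from either side,
\begin{equation}\label{eq:expand}
\len(\sigma+\eps J)\le\int_0^L c(\|r\nu+\eps J\|)\,\|T+\eps J'\|\,ds
=\len(\sigma)+\eps A(J)+\frac{\eps^2}2\int_0^L B\,ds+o(\eps^2),
\end{equation}
where, by \eqref{eq:taylor} applied to each factor,
\begin{align*}
A(J)&=\int_0^L(c't+c\mu)\,ds,\\
B&=c''t^2+\frac{c'}r(j-t^2)+2c't\mu+c\,\bigl(\|J'\|^2-\mu^2\bigr).
\end{align*}
The heart of the proof is a choice of $J$ for which $B$ is bounded by a total
derivative.

\begin{lemma}\label{lem:transport}
Let $c$ be admissible. For each $\xi\in\R^d$ there is a Lipschitz field $J$ with
$J(L)=\xi$ and
\[
\int_0^L B\,ds\le c'(r(L))\,\|\xi\|^2-c'(r(0))\,\|J(0)\|^2 .
\]
\end{lemma}
\begin{proof}
Let $J$ solve
\begin{equation}\label{eq:ode}
J'=\frac{c'}c\,(J-uT)
+\left(\frac14\Bigl(\frac{c'}c+\frac1r\Bigr)(t+u)-\frac{c''}{2c'}\,t\right)T,
\qquad J(L)=\xi .
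\end{equation}
The quantities $t$ and $u$ are linear in $J$, and $r$ stays in a compact subset
of $(0,\infty)$. So this is a linear equation with bounded measurable
coefficients, and it has a Lipschitz solution on $[0,L]$. The vector $J-uT$ is
orthogonal to $T$ and has squared length $j-u^2$. Hence the large parenthesis in
\eqref{eq:ode} equals $\mu$, and almost everywhere
\begin{align}
c\,\bigl(\|J'\|^2-\mu^2\bigr)&=\frac{c'^2}c(j-u^2),\label{eq:a}\\
\frac{d}{ds}\bigl(c'j\bigr)&=c''kj+2\frac{c'^2}c(j-u^2)+2c'u\mu,\label{eq:b}\\
2c'\mu\,(t-u)&=\frac12\Bigl(\frac{c'^2}c+\frac{c'}r\Bigr)(t^2-u^2)-c''t(t-u).
\label{eq:c}
\end{align}
Equation \eqref{eq:b} uses \eqref{eq:rprime}. It follows that
\begin{align*}
B-\frac d{ds}\bigl(c'j\bigr)
&=c''(t^2-kj)+\frac{c'}r(j-t^2)-\frac{c'^2}c(j-u^2)+2c'\mu(t-u)
\why{by \eqref{eq:a}, \eqref{eq:b}}\\
&=c''(tu-kj)-\Bigl(\frac{c'^2}c-\frac{c'}r\Bigr)\Bigl(j-\frac{t^2+u^2}2\Bigr).
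\why{by \eqref{eq:c}}
\end{align*}
If $J=0$, this vanishes. Otherwise, the components of $\nu$ and $T$ orthogonal
to $J$ have inner product $k-tu/j$ and squared lengths $1-t^2/j$ and $1-u^2/j$.
By Cauchy--Schwarz,
\[
|tu-kj|\le\sqrt{(j-t^2)(j-u^2)}\le j-\frac{t^2+u^2}2 .
\]
Together with \eqref{eq:adm}, this gives $B\le\frac d{ds}(c'j)$ almost
everywhere. The function $c'(r)j$ is Lipschitz, so we may integrate.
\end{proof}

The quantity $c'(r)\|J\|^2$ depends on the distance to the nearest neighbor but
not on its identity. This is why crossing a Voronoi boundary contributes
nothing. We obtain the following semiconcavity bound.

\begin{lemma}\label{lem:semiconcave}
Let $c$ be admissible, $b\in P$, and $z\notin P$. Suppose some shortest path
from $b$ to $z$ meets $P$ only at its start. Then for each $\xi\in\R^d$ there is
a number $A$ such that, as $\eps\to0$ from either side,
\[
\dist_N(b,z+\eps\xi)\le\dist_N(b,z)+\eps A
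+\frac{\eps^2}2\,c'(\distto_P(z))\,\|\xi\|^2+o(\eps^2).
\]
\end{lemma}
\begin{proof}
Choose a point $y\ne b$ of the path that lies in $V_b$, and let $\sigma$ be the
part of the path from $y$ to $z$, at unit speed. Then $r(0)=\|y-b\|$, and
$\dist_N(b,z)=W(r(0))+\len(\sigma)$ by Lemma~\ref{lem:segment}(ii). Take $J$
from Lemma~\ref{lem:transport}. Travel straight from $b$ to $y+\eps J(0)$, and
then along $\sigma+\eps J$. By Lemma~\ref{lem:segment}(i), by \eqref{eq:taylor}
with $f=W$, and because $c/r\le c'$, the straight part costs at most
\[
W(r(0))+\eps A_0+\frac{\eps^2}2\,c'(r(0))\,\|J(0)\|^2+o(\eps^2)
\]
for some number $A_0$. Add \eqref{eq:expand} and apply
Lemma~\ref{lem:transport}. The two terms in $\|J(0)\|^2$ cancel.
\end{proof}

\subsection{Leaving a Voronoi Cell}\label{sec:exit}

In this subsection and the next, $c$ is strict, $a\ne b$ are points of $P$, and
$\gamma:[0,L]\to\R^d$ is a unit-speed shortest path from $a$ to $b$ with
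$\gamma(s)\notin P$ for $0<s<L$.

Let $\rho\in(0,L)$ be the last time at which $\gamma$ is in $V_a$, and let
$z=\gamma(\rho)$. By Lemma~\ref{lem:segment}(ii), there is a unit vector $e$
such that $\gamma(s)=a+se$ for $0\le s\le\rho$. In particular
$\distto_P(z)=\rho$. Since $z$ is a limit of points outside $V_a$, it has a
nearest neighbor other than $a$.

\begin{lemma}\label{lem:exit}
If $p\ne a$ is a nearest neighbor of $z$, then $p=z+\rho e$.
\end{lemma}
\begin{proof}
Here $c$ and $c'$ are evaluated at $\rho$. We first identify the number $A$ in
Lemma~\ref{lem:semiconcave}. For every $\xi$ and $\eps$,
\[
W(\rho)+\dist_N(b,z)=\dist_N(a,b)\le W(\|\rho e+\eps\xi\|)+\dist_N(b,z+\eps\xi).
\]
So $0\le\eps\,(c\ip\xi e+A)+O(\eps^2)$ for both signs of $\eps$, and
$A=-c\ip\xi e$.

Now put $\nu=(z-p)/\rho$ and $k=\ip\nu e$. For small $\eps>0$, let
\[
x_-=z+\eps(-\nu-e),\qquad x_+=z+\eps(-\nu+e).
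\]
The segment from $x_-$ to $x_+$ is parallel to $e$ and is displaced from $z$
toward $p$. We estimate the three legs of the route $a,x_-,x_+,b$.

The vector $-\nu-e$ has component $-(1+k)$ along $e$, and its part orthogonal to
$e$ has squared length $1-k^2$. By Lemma~\ref{lem:segment}(i) and
\eqref{eq:taylor},
\[
\dist_N(a,x_-)\le W(\rho)-\eps c\,(1+k)
+\frac{\eps^2}2\Bigl(c'(1+k)^2+\frac c\rho(1-k^2)\Bigr)+o(\eps^2).
\]
For $-1\le s\le1$, the point $z-\eps\nu+\eps se$ is at distance
$\rho+\eps(sk-1)+O(\eps^2)$ from $p$. Integrating over $s$ gives
\[
\dist_N(x_-,x_+)\le2\eps c-2\eps^2c'+o(\eps^2).
\]
The vector $\xi=e-\nu$ has $\ip\xi e=1-k$ and $\|\xi\|^2=2-2k$. By
Lemma~\ref{lem:semiconcave},
\[
\dist_N(x_+,b)\le\dist_N(z,b)-\eps c\,(1-k)+\frac{\eps^2}2\,c'\,(2-2k)+o(\eps^2).
\]
Add the three bounds. The terms of order $\eps$ cancel, and
$(1+k)^2-4+(2-2k)=-(1-k^2)$. Therefore
\[
\dist_N(a,b)\le\dist_N(a,b)-\frac{\eps^2}2\Bigl(c'-\frac c\rho\Bigr)(1-k^2)
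+o(\eps^2).
\]
Strictness forces $k=\pm1$. If $k=1$, then $\nu=e$ and $p=a$. So $\nu=-e$, as
claimed.
\end{proof}

\subsection{Reaching the Next Data Point}

\begin{prop}\label{prop:straight}
The path $\gamma$ is the segment from $a$ to $b$, and its cost is
$w(\|a-b\|)$.
\end{prop}
\begin{proof}
We first show that $\gamma$ has no corners. Use the notation of
Section~\ref{sec:transport} on compact subintervals of $(0,L)$. If $J$ is smooth
and compactly supported in $(0,L)$, then $\len(\gamma+\eps J)\ge\len(\gamma)$
for both signs of $\eps$. So \eqref{eq:expand} gives
\[
A(J)=\int\bigl(c'\ip\nu J+c\ip T{J'}\bigr)\,ds=0 .
\]
This says that $(cT)'=c'\nu$ in the sense of distributions. The right side is
locally bounded, and $c(r)$ is positive and locally Lipschitz. Hence $\gamma$ is
$C^1$ on $(0,L)$ and $T$ is locally Lipschitz. In particular $T(\rho)=e$.

By Lemma~\ref{lem:exit}, the nearest neighbors of $z$ are exactly $a$ and
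$p=a+2\rho e$. Let $\Omega$ be the open set of points other than $p$ whose only
nearest neighbor is $p$. It contains no point of $P$. It does contain each point
$x$ strictly between $z$ and $p$, because the closed ball about $x$ through $p$
lies in the closed ball of radius $\rho$ about $z$, and touches its boundary
only at $p$.

Near $z$, only $a$ and $p$ can be nearest neighbors, and $\gamma$ avoids $V_a$
after time $\rho$. So $\gamma(s)\in\Omega$ for all $s$ slightly larger than
$\rho$. Let $s_1\le L$ be the first time after $\rho$ with
$\gamma(s_1)\notin\Omega$. On $(\rho,s_1)$ we have $\gamma-p=r\nu$, so the
angular momentum about $p$ is conserved:
\[
\bigl((\gamma-p)\wedge cT\bigr)'=T\wedge cT+r\nu\wedge c'\nu=0 .
\]
It vanishes at time $\rho$. Thus $T$ stays parallel to $\gamma-p$, which makes
the direction of $\gamma-p$ constant. By continuity $T=e$, and so
$\gamma(s)=a+se$ on $[0,s_1]$. This ray first leaves $\Omega$ at $p$. Hence
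$\gamma(s_1)=p\in P$, which means that $s_1=L$ and $p=b$. Finally
$z\in V_a\cap V_b$, so each half of the segment costs $W(\rho)$ by
Lemma~\ref{lem:segment}(ii).
\end{proof}

We can now prove Theorem~\ref{thm:main}, in the following form for general
profiles.

\begin{theorem}\label{thm:finite}
Let $P\subset\R^d$ be finite and let $c$ be admissible. Then $\dist_N=\dist_E$
on $P$. If $c$ is strict, every shortest path between two points of $P$ is
polygonal with all its vertices in $P$.
\end{theorem}
\begin{proof}
Suppose first that $c$ is strict, and let $a\ne b$ be in $P$. Shortest paths
from $a$ to $b$ exist by Lemma~\ref{lem:exist}. Take any one, at unit speed. It
is injective, because a nonconstant loop has positive cost. Its visits to $P$
therefore cut it into finitely many pieces, and Proposition~\ref{prop:straight}
applies to each. So the path is polygonal, and its cost is the weight of a
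chain. This gives $\dist_N(a,b)\ge\dist_E(a,b)$.

If $c$ is only admissible, let $c_\delta(r)=r^\delta c(r)$ with $\delta>0$. This
replaces $\lambda$ by $\lambda+\delta$, so $c_\delta$ is admissible and strict
by \eqref{eq:lambda}. For a fixed path $\gamma$ from $a$ to $b$, the inequality
$\len(\gamma)\ge\dist_E(a,b)$ therefore holds for each $c_\delta$. Let
$\delta\to0$. The cost of $\gamma$ and the finitely many edge weights converge,
by dominated convergence, so the inequality holds for $c$.

In both cases Lemma~\ref{lem:segment}(i) gives the reverse inequality.
\end{proof}

\subsection{From Finite Euclidean Sets to Subsets of Nonnegatively Curved Spaces}
\label{sec:curved}

Let $X$ be a nonnegatively curved geodesic space, and write $|xy|$ for its
distance. As in~\cite{CMS}, we map the data to a Euclidean space according to
graph distance from a source, and then extend the map. Theorem~\ref{thm:finite}
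takes the place of the computation on a box. We use the following case of a
theorem of Lang and Schroeder~\cite[Theorem~A]{LS}: \emph{every $1$-Lipschitz
map from a subset of $X$ to a Euclidean space extends to a $1$-Lipschitz map on
$X$.}

The next lemma supplies the map. It is a classical fact about screw
functions~\cite{vNS}, and the proof is the one behind P\'olya's
criterion~\cite{Polya}.

\begin{lemma}\label{lem:screw}
Let $c$ be admissible and let $S\subset\R$ be finite. There is a map $m$ from
$S$ to a Euclidean space with $w(\|m(x)-m(y)\|)=|x-y|$ for all $x,y\in S$.
\end{lemma}
\begin{proof}
The function $x\mapsto w(\sqrt x)$ is an increasing bijection of $[0,\infty)$.
Its derivative $c(\sqrt x/2)/(2\sqrt x)$ is nondecreasing, because $c'\ge c/r$.
So its inverse $g$ is increasing and concave. Let $\tau_1<\dots<\tau_M$ be the
positive differences of elements of $S$. Interpolate $g$ linearly at
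$0,\tau_1,\dots,\tau_M$, and continue by a constant. The result is
$\sum_i\alpha_i\min(\tau,\tau_i)$, where $\alpha_i\ge0$ is the drop in slope at
$\tau_i$. Define
\[
m(x)=\Bigl(\sqrt{\alpha_i/2}\;\mathbf 1_{[x,x+\tau_i]}\Bigr)_{i=1}^M\in L^2(\R)^M .
\]
Then $\|m(x)-m(y)\|^2=\sum_i\alpha_i\min(|x-y|,\tau_i)=g(|x-y|)$ for $x,y\in S$.
The finitely many vectors $m(x)$ span a Euclidean space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The proof of Lemma~\ref{lem:segment}(i), with geodesics for segments, gives
$\dist_N\le\dist_E$. Let $\gamma$ be a path between $a,b\in P$. We must show
that $\len(\gamma)\ge\dist_E(a,b)$.

Suppose first that $P$ is finite. Put $\phi(p)=\dist_E(a,p)$, take $m$ from
Lemma~\ref{lem:screw} with $S=\phi(P)$, and let $f=m\circ\phi$. For $p,p'\in P$,
\begin{equation}\label{eq:lift}
w(\|f(p)-f(p')\|)=|\phi(p)-\phi(p')|\le w(|pp'|).
\end{equation}
So $f$ is $1$-Lipschitz on $P$, and we extend it to a $1$-Lipschitz map on $X$.
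Then $\distto_{f(P)}(f(x))\le\distto_P(x)$ for all $x$, and $f$ does not
increase speed. Using primes for quantities defined by the data set $f(P)$, we
get
\begin{align*}
\len(\gamma)&\ge\len'(f\circ\gamma)\why{$c$ is increasing}\\
&\ge\dist_E'(f(a),f(b))\why{Theorem~\ref{thm:finite}}\\
&\ge\phi(b)-\phi(a)=\dist_E(a,b).\why{the equality in \eqref{eq:lift}}
\end{align*}

Now let $P$ be arbitrary and let $\eta>0$. The image of $\gamma$ is compact, so
there is a finite $Q\subset P$ that contains $a$ and $b$ and has
$\distto_Q\le\distto_P+\eta$ along $\gamma$. Every chain in $Q$ is a chain in
$P$, so the finite case gives
\[
\dist_E(a,b)\le\int c\bigl(\distto_P(\gamma(s))+\eta\bigr)\|\gamma'(s)\|\,ds .
\]
Let $\eta\to0$.
\end{proof}

\section{Where the Equality Fails}\label{sec:fail}

Both parts of Theorem~\ref{thm:sharp} come from one configuration of three
points.

\begin{lemma}\label{lem:three}
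Fix a profile and a geodesic space. Let $z$ be the midpoint of a minimizing
geodesic between $a\ne b$. Suppose that a point $p$ satisfies $|zp|=|ab|/2$ and
$w(|ap|)+w(|pb|)>w(|ab|)$. Then $\dist_N(a,b)<\dist_E(a,b)$ for some data set
$\{a,b,p'\}$.
\end{lemma}
\begin{proof}
Obtain $p'$ by moving $p$ toward $z$, so slightly that the strict inequality
persists. Then $\dist_E(a,b)=w(|ab|)$. Along the geodesic, the distance to the
data is at most the distance to the nearer endpoint, and near $z$ it is strictly
smaller. So the geodesic costs less than $w(|ab|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Proof of (i).} Apply Lemma~\ref{lem:three} with $a=(-1,0)$, $b=(1,0)$, and
$p=(0,1)$. Its hypothesis reads $2\cdot2^{q/2}>2^q$, which holds for $q<2$.

\emph{Proof of (ii).} If the sectional curvature is nonnegative, Toponogov's
theorem lets us apply Theorem~\ref{thm:general}. Otherwise, some orthonormal
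tangent vectors $e_1,e_2$ at a point $z$ span a plane of curvature $K<0$. For
small $r>0$, let $a=\exp_z(-re_1)$, $b=\exp_z(re_1)$, and $p=\exp_z(re_2)$. By
the standard expansion of distance in normal coordinates, both $|ap|^2$ and
$|pb|^2$ equal $2r^2-\frac K3r^4+O(r^5)$. Their sum exceeds $|ab|^2=4r^2$, and
Lemma~\ref{lem:three} applies.
\end{proof}

A power profile is admissible exactly when it is convex, so one might hope to
replace \eqref{eq:adm} by convexity. This is not possible. Take
$c(r)=r+M\max(r-\frac12,0)^3$ and $P=\{0,1,e^{i\theta}\}\subset\mathbb C$, with
$\pi/3<\theta<\pi/2$. Since $|1-e^{i\theta}|>1$, for large $M$ we have
$\dist_E(1,e^{i\theta})=2w(1)=\frac12$. Now travel straight from $1$ to
$\frac12$, then to $\frac12e^{i\theta}$ along the arc that the map
$z\mapsto z^2/2$ sends to a segment, and then straight to $e^{i\theta}$. Each
straight part costs at most $\frac18$. The arc stays in the disk
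$|z|\le\frac12$, so it costs at most $\int|z|\,|dz|=\frac14\sin\theta$. The
total is less than $\frac12$.

\section{Approximating the $q$-nearest neighbor metric for $1<q<2$}
\label{sec:approx}

Below the threshold we compare a path with an average of graph edges. Each edge
joins the nearest neighbors of the path at two times, and the gap between the
times is exponentially distributed. The average is controlled by the following
inequality.

\begin{lemma}\label{lem:interp}
For $1\le q\le2$ and $v,h\in L^q(\R;\mathbb C^d)$,
\[
\int_0^\infty\!\!\int_\R
\Bigl\|v(t+\tau)-v(t)+\frac12\int_t^{t+\tau}h\Bigr\|^q e^{-\tau}\,dt\,d\tau
\le2\int_\R\|v\|^q+\frac12\int_\R\|h\|^q .
\]
\end{lemma}
\begin{proof}
For $q=1$, use the triangle inequality and
$\int_0^\infty e^{-\tau}d\tau=\int_0^\infty\tau e^{-\tau}d\tau=1$. For $q=2$,
use the unitary Fourier transform in $t$. Since
$\int_0^\infty|e^{i\omega\tau}-1|^2e^{-\tau}d\tau=2\omega^2/(1+\omega^2)$, the
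left side equals
\[
\int_\R\frac2{1+\omega^2}\,\Bigl\|i\omega\hat v+\frac12\hat h\Bigr\|^2d\omega
\le2\int_\R\Bigl(\|\hat v\|^2+\frac14\|\hat h\|^2\Bigr)d\omega ,
\]
where the inequality is Cauchy--Schwarz.

Regard $(v,h)$ as one function on two copies of $\R$, with measures $2\,dt$ and
$\frac12\,dt$. We have shown that a fixed linear operator has norm at most $1$
from $L^1$ to $L^1$ and from $L^2$ to $L^2$. By the Riesz--Thorin theorem for
vector-valued functions~\cite[Theorems 4.1.2 and 5.1.2]{BL}, it has norm at most
$1$ from $L^q$ to $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The upper bound is Lemma~\ref{lem:segment}(i). For the lower bound, let $\gamma$
be a path between distinct points $a,b\in P$. Let $\eta>0$, and define $\beta>0$
by $\beta^q=(q-1)2^{q-2}$. Parameterize $\gamma$ on an interval $[0,t_1]$ so
that $\|\gamma'\|=(r+\eta)/\beta$, where $r=\distto_P\circ\gamma$. Extend it to
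$\R$ by the constants $a$ and $b$. Let $p(t)$ be a measurable choice of nearest
neighbor of $\gamma(t)$, and put
\[
\phi(t)=\dist_{E,q}(a,p(t)),\qquad v=p-\gamma,\qquad h=2\gamma' .
\]
The function $\phi$ is bounded. It equals $0$ for $t<0$ and $\dist_{E,q}(a,b)$
for $t>t_1$. So $\int_\R(\phi(t+\tau)-\phi(t))\,dt=\tau\,\dist_{E,q}(a,b)$ for
every $\tau>0$, and
\begin{align*}
\dist_{E,q}(a,b)
&=\int_0^\infty\!\!\int_\R\bigl(\phi(t+\tau)-\phi(t)\bigr)e^{-\tau}\,dt\,d\tau\\
&\le\int_0^\infty\!\!\int_\R\|p(t+\tau)-p(t)\|^qe^{-\tau}\,dt\,d\tau
\why{triangle inequality}\\
&\le\bigl(2+2^{q-1}\beta^{-q}\bigr)\int_0^{t_1}(r+\eta)^q\,dt
\why{Lemma~\ref{lem:interp}}\\
&=\beta^{1-q}\int_0^{t_1}q\,2^{q-1}(r+\eta)^{q-1}\|\gamma'\|\,dt .
\why{$2\beta^q+2^{q-1}=q2^{q-1}$}
\end{align*}
The last integral does not depend on the parameterization, and it tends to the
cost of $\gamma$ as $\eta\to0$. Since $\beta^{q-1}=\kappa_q$, the lower bound
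follows.

It remains to estimate $\kappa_q$. With $x=q-1\in(0,1)$,
\[
-\ln\kappa_q=\frac{-x\ln x}{1+x}+\frac{x(1-x)}{1+x}\ln2 .
\]
The first term is less than $0.28$, because the maximum of $-x\ln x-0.28x$ is
$e^{-1.28}<0.28$. The second is at most $(3-2\sqrt2)\ln2<0.12$. Thus
$-\ln\kappa_q<0.4<\ln\frac32$.
\end{proof}

The argument also applies at $q=2$, where $\beta=1$ and no interpolation is
needed. There it gives a short Fourier proof of the theorem of~\cite{CMS} for
finite sets.

\section{Conclusions and Open Questions}\label{sec:conclusions}

Among exponents $q>1$, the $q$-nearest neighbor metric agrees with the $q$-edge
power metric on all Euclidean data sets precisely when $q\ge2$. For the
remaining exponents the two are within a factor of $3/2$. We close with three
questions.

What is the best constant in Theorem~\ref{thm:approx}? For $1<q<2$, can
$\dist_{N,q}$ be approximated to within $1+\eps$ in time polynomial in $n$, $d$,
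and $1/\eps$?

Which profiles give equality on every Euclidean data set? Admissibility is
sufficient and convexity is not, but we do not know an exact criterion.

Theorem~\ref{thm:sharp}(ii) concerns $q=2$. For $q>2$, does equality hold on
every compact Riemannian manifold once the sample is dense enough?

\appendix
\section{Existence of Shortest Paths}\label{ap:exist}

Existence results for degenerate conformal metrics are well known; see, for
example,~\cite{MS,ZS}. We include a proof because we need a minimizer of finite
Euclidean length.

\begin{lemma}\label{lem:exist}
For any profile and any finite $P\subset\R^d$, every two distinct points
$a,b\in P$ are joined by a shortest path.
\end{lemma}
\begin{proof}
Let $\delta>0$ be less than half the least distance between points of $P$, and
let $B_p$ be the closed ball of radius $\delta$ about $p\in P$. These balls are
disjoint, and $B_p\subset V_p$. By Lemma~\ref{lem:segment}(ii), distinct points
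of $P$ are at $\dist_N$ distance at least $W(\delta)>0$.

We use induction over the finitely many pairs, in increasing order of $\dist_N$.
If $\dist_N(a,b)=\dist_N(a,p)+\dist_N(p,b)$ for some $p\in P\setminus\{a,b\}$,
concatenate shortest paths for the two closer pairs. Otherwise, shrink $\delta$
until
\[
\dist_N(a,p)+\dist_N(p,b)-2W(\delta)>\dist_N(a,b)
\qquad\text{for all }p\in P\setminus\{a,b\}.
\]
A path from $a$ to $b$ that meets $B_p$ costs at least the left side. So there
is a minimizing sequence $\gamma_i$ that avoids all these balls.

Let $\sigma_i$ be the part of $\gamma_i$ from its last point in $B_a$ to its
next point in $B_b$. By Lemma~\ref{lem:segment}(ii),
$\len(\sigma_i)\le\len(\gamma_i)-2W(\delta)$. We have $\distto_P\ge\delta$ on
$\sigma_i$, so the Euclidean lengths $L_i$ of the $\sigma_i$ are bounded.
Parameterize $\sigma_i$ on $[0,1]$ with constant speed $L_i$. By
Arzel\`a--Ascoli, along a subsequence $L_i\to L$ and $\sigma_i$ converges
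uniformly to an $L$-Lipschitz path $\sigma$. Then
\[
\len(\sigma)\le L\int_0^1c(\distto_P(\sigma(s)))\,ds=\lim_i\len(\sigma_i)
\le\dist_N(a,b)-2W(\delta).
\]
Joining the ends of $\sigma$ to $a$ and $b$ by radii gives a shortest path.
\end{proof}

\end{document}
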